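\documentclass{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label=\textup{(\alph*)},itemsep=1pt}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cB}{\mathcal{B}}

\title{Edmonds' Branching Theorem in Digraphs\\ with Countably Many Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Edmonds' branching theorem characterizes, by a cut condition, when a finite digraph has $k$ edge-disjoint spanning branchings with prescribed root sets. It fails for infinite digraphs, but Thomassen and Joó proved it in the absence of backward-infinite and of forward-infinite paths, respectively. We prove a common generalization that allows infinite paths of both kinds, even in the same end. In particular, for $k\geq 3$, Edmonds' theorem on arborescences holds in every digraph with fewer than continuum many ends, each of which contains $k+2$ edge-disjoint rays. For every $k$, a digraph with fewer than continuum many ends that is $(k+2)$-edge-connected from a vertex has $k$ edge-disjoint spanning arborescences rooted there. The number $k+2$ is best possible for all $k\geq 2$, already for locally finite digraphs with one end. The bound on the number of ends is best possible as well.
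\end{abstract}

\section{Notions and notation}
Digraphs may be of any cardinality and may have parallel edges; loops are ignored. Let $H=(V,A)$ be a digraph. For $X\subseteq V$, the induced subdigraph is $H[X]$, and the \emph{in-degree} $\varrho_H(X)$ is the number of edges entering $X$. Paths and trails are directed, and finite unless we say otherwise. A trail may repeat vertices but not edges. A \emph{ray} is a forward-infinite path. An \emph{arborescence} is a tree directed away from its root. A \emph{branching} is a vertex-disjoint union of arborescences, whose roots form its \emph{root set}. We call $H$ \emph{$k$-edge-connected from $r$} if every nonempty $X\subseteq V\setminus\{r\}$ has in-degree at least $k$.

Sets $V_0,\dots,V_{k-1}\subseteq V$ satisfy the \emph{cut condition} in $H$ if
\begin{equation}\label{cut}
\varrho_H(X)\geq |\{i<k: V_i\cap X=\varnothing\}|\qquad\text{for all }\varnothing\neq X\subseteq V.
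\end{equation}
A \emph{packing} for these sets is a family of $k$ edge-disjoint spanning branchings with root sets $V_0,\dots,V_{k-1}$.

We use the ends of Bürger and Melcher \cite{BM}. A ray is \emph{solid} if, for every finite $S\subseteq V$, it has a tail in a strong component of $H-S$. Two solid rays are equivalent if this component is the same for both, for every $S$. The equivalence classes are the \emph{ends} of $H$.

Only some ends will matter, and we describe them directly. A \emph{block} is a nonempty set $C\subseteq V$ of finite in-degree such that $H[C]$ is strongly connected. A \emph{funnel} is a sequence $\omega=(C_n)_{n\in\mathbb N}$ of blocks with $C_0\supseteq C_1\supseteq\cdots$ and $\bigcap_nC_n=\varnothing$. Let $X$ have finite in-degree. For large $n$, no edge entering $X$ has its head in $C_n$, so $C_n$ is contained in $X$ or disjoint from $X$. Accordingly we call $X$ \emph{large} or \emph{small} with respect to $\omega$; both words are reserved for sets of finite in-degree. Two funnels are \emph{equivalent} if they have the same large sets. Inequivalent funnels have disjoint members, and we always count funnels up to equivalence. A forward-infinite trail \emph{converges} to $\omega$ if it has a tail in every $C_n$.

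\section{Introduction}
Edmonds \cite{Ed} proved that in a finite digraph the cut condition guarantees a packing, and Lovász \cite{Lo} found a short proof based on submodularity. Aharoni and Thomassen \cite{AT} constructed locally finite digraphs of arbitrarily high finite connectivity without two edge-disjoint spanning trees, so an infinite version needs some restriction. Thomassen showed that it suffices to exclude backward-infinite paths (unpublished, see \cite{Jo1}), and Joó \cite{Jo1} that it suffices to exclude forward-infinite paths. Joó later weakened these hypotheses: it is enough that every backward-infinite path meets all the root sets \cite{Jo2}, or that every forward-infinite path does \cite{Jo3}. The former result also covers countably many branchings. The latter does not, and \cite{Jo3} contains a counterexample to the conjecture of \cite{Jo1} on infinitely many branchings. In this paper $k$ is finite.

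Gollin and Heuer \cite{GH} obtained a packing theorem for locally finite digraphs by passing to pseudo-arborescences, in which a vertex need not be reached by a finite path. For undirected graphs, Lehner \cite{Le} kept ordinary trees and restricted the ends instead: a $2k$-edge-connected locally finite graph with countably many ends has $k-1$ edge-disjoint end-faithful spanning trees.

We keep ordinary branchings and show that the only obstacles are funnels that are too narrow or too numerous. A digraph without forward-infinite paths, or without backward-infinite paths, has no funnel at all. Our theorem allows any number of funnels below the continuum, provided that each has room for two more rays than there are branchings. Section~\ref{sharp} shows that one spare ray is not enough.

The use of tight sets comes from \cite{Lo}. From \cite{Jo1} we take the plan of extending one branching to one prescribed vertex, and the treatment of limit steps. The main new step deals with a single funnel. We let $k$ tokens travel along $k+2$ rays and show that the two free rays allow any prescribed token to take over the route of any other. Ray graphs and pebble games on them were used by Bowler et al.\ \cite{Ub} for ubiquity problems in undirected graphs. Sliding tokens is not sufficient here, since the ray graph may be a path or a cycle. In those cases we make two tokens meet, if necessary along a path that returns from deep inside the funnel.

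\section{Main result}
Let $k\geq2$. A funnel of $H$ is \emph{$k$-wide} if it has a member $C$ such that
\begin{enumerate}[label=\textup{(W\arabic*)},leftmargin=3.5em]
\item every nonempty $X\subseteq C$ has $\varrho_H(X)\geq3$ (if $k=2$, we require $\varrho_H(X)\geq4$);
\item every large $X\subseteq C$ has $\varrho_H(X)\geq k+2$.
\end{enumerate}

\begin{thm}\label{main}
Let $D$ be a digraph, let $2\leq k\in\mathbb N$, let $\cB_i=(V_i,A_i)$ $(i<k)$ be edge-disjoint branchings in $D$, and put $H=D-\bigcup_{i<k}A_i$. Consider the funnels of $H$ that have a member disjoint from some $V_i$. Suppose that there are fewer than $2^{\aleph_0}$ of them and that all of them are $k$-wide. Then the $\cB_i$ extend to edge-disjoint spanning branchings of $D$ with the same root sets if and only if \eqref{cut} holds.
\end{thm}

If $k\geq 3$ and the sets $V_i$ are finite, then (W1) follows from \eqref{cut}. For a single root we obtain the following.

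\begin{cor}\label{ends}
Let $D$ be a digraph with fewer than $2^{\aleph_0}$ ends, let $r\in V(D)$ and $k\in\mathbb N$. Then $D$ has $k$ edge-disjoint spanning arborescences rooted at $r$ in each of the following cases:
\begin{enumerate}
\item $D$ is $(k+2)$-edge-connected from $r$;
\item $k\geq3$, $D$ is $k$-edge-connected from $r$, and every end contains $k+2$ edge-disjoint rays.
\end{enumerate}
\end{cor}

\begin{rem}
Every member of a funnel contains both a forward-infinite and a backward-infinite path (Proposition~\ref{funnels}). So if all forward-infinite paths of $H$ meet every $V_i$, or all backward-infinite ones do, there is no funnel to consider. As the case $k=1$ is trivial, Theorem~\ref{main} contains the main theorem of \cite{Jo1}, Thomassen's theorem, and the two refinements quoted above for finitely many branchings.
\end{rem}

Call a digraph $H$ \emph{$k$-good} if, for every finite edge set $F$, any $k$ sets satisfying the cut condition in $H-F$ have a packing in $H-F$. A vertex set $X$ is $k$-good if $H[X]$ is. Adding root sets equal to the whole vertex set shows that $k$-good implies $t$-good for $t\leq k$. The theorem rests on the following lemma.

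\begin{lem}\label{key}
Let $k\geq2$ and let $\omega$ be a $k$-wide funnel of a digraph $H$. If every small set is $\max\{k,3\}$-good, then $H$ is $k$-good.
\end{lem}

\subsection{Basic tools}
In this subsection $H=(V,A)$ is an arbitrary digraph.

\begin{prop}\label{funnels}
Let $\omega=(C_n)$ be a funnel of $H$.
\begin{enumerate}
\item Let $T$ be an arborescence, not necessarily in $H$, that meets every $C_n$ and enters each by finitely many edges. Then $T$ contains a ray from its root that converges to $\omega$.
\item Every $H[C_n]$ contains a ray converging to $\omega$ and a backward-infinite path.
\item The rays of $H$ converging to $\omega$ form an end. Inequivalent funnels give different ends.
\end{enumerate}
\end{prop}
\begin{proof}
(a) Call a vertex of $T$ rich if its descendants meet every $C_n$. The root is rich. A rich vertex outside $C_n$ has a rich descendant in $C_n$, because only finitely many edges enter $C_n$. Iterating, we get a ray that meets every $C_n$ infinitely often. It enters $C_n$ finitely often, so it converges.

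(b) For the ray, apply (a) to a spanning arborescence of $H[C_n]$. Next, for $m\geq n$ choose $v_m\in C_m$ and a path from $v_{m+1}$ to $v_m$ in $H[C_m]$. The union of these paths is infinite and locally finite, and all its vertices reach $v_n$ in it. Apply Kőnig's lemma.

(c) For finite $S$, some $C_n$ lies in a strong component of $H-S$. If $S$ consists of the tails of the edges entering a given $C_n$, then $C_n$ is a strong component of $H-S$. This gives the first assertion. The second holds because inequivalent funnels have disjoint members.
\end{proof}

We need tight sets in several settings, so we introduce them in some generality. Fix an integer $t\geq1$ and a family $\cX$ of nonempty vertex sets of finite in-degree, closed under finite unions and under taking nonempty subsets of finite in-degree. A \emph{system} $(G,(U_i)_{i\in I})$ consists of finitely many sets $U_i\subseteq V$ and a spanning subdigraph $G$ of $H$ that, for each $X\in\cX$, lacks only finitely many edges with head in $X$. Put
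\[
\mu(X)=\varrho_G(X)+|\{i\in I:U_i\cap X\neq\varnothing\}|-t .
\]
The system is \emph{feasible} if $\mu\geq0$ on $\cX$, and $X\in\cX$ is \emph{tight} if $\mu(X)=0$. (For $|I|>t$ this is the condition of \cite{DNS} for a uniform matroid.) The \emph{sources} of $X$ are the indices $i$ with $U_i\cap X\neq\varnothing$ and the edges of $G$ entering $X$. The root set of a source $i$ is $U_i\cap X$, and that of an edge consists of its head. A tight set has exactly $t$ sources.

To \emph{give} an edge $e$ of $G$ that leaves $U_i$ to the index $i$ means to delete $e$ from $G$ and add its head to $U_i$. This lowers $\mu(X)$ by one if $e$ enters $X$ and $X$ already met $U_i$, and otherwise leaves $\mu(X)$ unchanged. An \emph{extension} is the result of finitely many such steps. Thus a system with a feasible extension is feasible, and tight sets stay tight in feasible extensions.

\begin{prop}\label{tight}
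Let $X$ be tight in a feasible system.
\begin{enumerate}
\item If $X'$ is tight and meets $X$, then $X\cup X'$ is tight.
\item The root sets of the sources of $X$ satisfy the cut condition in $G[X]$. So they have a packing in $G[X]$ if $X$ is $t$-good.
\item If $X$ is $t$-good and meets $U_i$, then for every $w\in X$ there is a feasible extension with $w\in U_i$, obtained by giving edges of $G[X]$ to $i$.
\item An edge $e$ of $G$ that enters $X$ also enters a tight block $X'\subseteq X$ with the same sources.
\end{enumerate}
\end{prop}
\begin{proof}
Both nonconstant terms of $\mu$ are submodular, so
\begin{equation}\label{sub}
\mu(X)+\mu(X')\geq\mu(X\cap X')+\mu(X\cup X').
\end{equation}
This gives (a). For a nonempty $X'\subseteq X$ of finite in-degree, the inequality required in (b) is just $\mu(X')\geq0$. The other subsets have infinite in-degree in $G[X]$ too.

For (c), take a packing as in (b) and give to $i$ the path to $w$ in the branching of the source $i$. The rest of the packing shows that $\mu$ remains nonnegative on subsets of $X$, and $\mu$ is unchanged on sets that contain $X$ or avoid $X$. Now \eqref{sub}, applied in the new system, gives $\mu(X')\geq0$ for all $X'\in\cX$.

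For (d), let $X'$ consist of the vertices that reach the head $w$ of $e$ in $G[X]$. Every source of $X'$ is a source of $X$. Since $\mu(X')\geq0$, the sources are the same and $X'$ is tight. By (b), $w$ reaches all of $X'$ in $G[X']$, so $X'$ is a block.
\end{proof}

The next proposition replaces an arbitrary attempt at an extension by a feasible one, at the price of some rerouting inside tight blocks.

\begin{prop}\label{absorb}
Suppose that every block in $\cX$ is $t$-good. Let $(G,(U_i))$ be feasible, and let $F_i$ $(i\in I)$ be disjoint finite sets of edges of $G$, where $F_i$ is a union of trails starting in $U_i$. Then there are a feasible extension $(G',(U_i'))$ and a finite family $\cZ$ of disjoint blocks, tight in this extension, with the following properties.
\begin{enumerate}
\item $V(F_i)\subseteq U_i'$, and every edge given to $i$ lies in $F_i$ or inside a member of $\cZ$. If $F_i=\varnothing$, no edge is given to $i$.
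\item Let $W_i$ $(i\in I)$ be edge-disjoint finite or forward-infinite trails of $H$, where $W_i$ starts in $U_i'$ and visits $\bigcup\cZ$ finitely often. Suppose that each of their edges lies in $G'$ or in $G-\bigcup_iF_i$. Then $G'$ contains edge-disjoint trails $W_i'$ such that $W'_i$ starts in $U_i'$ and has the same last vertex as $W_i$, or a common tail with $W_i$ in the infinite case. The same holds if trails are given for only some of the indices.
\end{enumerate}
\end{prop}
\begin{proof}
Start with $\cZ=\varnothing$ and process the edges of the trails in order. When $e=uw\in F_i$ is processed, $u$ belongs to the current $U_i$. If $w$ does too, do nothing. If $e$ lies inside a member of $\cZ$, add $w$ to $U_i$ by Proposition~\ref{tight}(c). Otherwise $e$ is still present, and we give it to $i$ if this is feasible. If it is not, then $e$ enters a tight set meeting $U_i$, hence a tight block $X$ meeting $U_i$. Add $w$ to $U_i$ by Proposition~\ref{tight}(c) inside $X$. Then unite $X$ with the members of $\cZ$ that it meets. The union is a tight block, and it replaces those members in $\cZ$. This proves (a).

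In (b), every edge of the trails is in $G'$ or inside a member of $\cZ$, by (a). Let $Z\in\cZ$, and take a packing in $G'[Z]$ for its sources. Assign to each maximal segment of a trail $W_i$ inside $Z$ the edge preceding it, or the index $i$ if the segment begins $W_i$. These are distinct sources of $Z$. Replace each segment by the path to its last vertex in the branching of its source, and do this for all $Z\in\cZ$.
\end{proof}

A \emph{$k$-system} is a system $(H-F,(U_i)_{i<k})$, with $F$ finite, that satisfies the cut condition. In other words, it is feasible for $t=k$ and the family of all nonempty sets of finite in-degree. It is \emph{extendable} if for all $i<k$ and $v\in V$ it has an extension that is a $k$-system with $v\in U_i$. Part (a) below is the recursion of \cite{Jo1}.

\begin{prop}\label{reduce}\leavevmode
\begin{enumerate}
\item Let $V_0,\dots,V_{k-1}$ satisfy \eqref{cut}. If every $k$-system with $U_i\supseteq V_i$ $(i<k)$ is extendable, then the $V_i$ have a packing. In particular, $H$ is $k$-good if all $k$-systems are extendable.
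\item A $k$-system is extendable if every block of $H$ disjoint from some $U_i$ is $k$-good.
\item If $X$ has finite in-degree and is not $k$-good, and $S$ is finite, then $X\setminus S$ contains a block that is not $k$-good.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Zorn's lemma, take a maximal $k$-tuple of edge-disjoint branchings with root sets $V_i$ such that the head of every used edge belongs to all $k$ of them. Let $Z$ be the set of these heads. Then $(H,(V_i\cup Z))$ is a $k$-system. Suppose that some branching misses a vertex $v$. Form an infinite sequence of successive extensions of this $k$-system, such that $v$, and every vertex added at some stage, eventually belongs to all $k$ sets. The edges used have heads outside $Z$, so they are new. Adding them to the branchings contradicts maximality.

(b) By the cut condition there is a path from $U_i$ to $v$. We add its vertices to $U_i$ in turn, giving edges only to $i$. If the next vertex $w$ is not yet in $U_i$, then the edge $e$ of the path with head $w$ is still present. If giving it to $i$ is infeasible, then $e$ enters a tight block meeting $U_i$. This block has $k$ sources, one of which is $e$, so it misses some $U_j$ and is $k$-good. Apply Proposition~\ref{tight}(c).

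(c) Blocks of $H[X]$ are blocks of $H$. By iteration it therefore suffices to show, for $x\in V$, that $H$ is $k$-good if all blocks avoiding $x$ are. In any $k$-system, Menger's theorem gives edge-disjoint paths from the sets $U_i$ to $x$. Apply Proposition~\ref{absorb}(a) to them, with $t=k$ and with $\cX$ consisting of the nonempty sets of finite in-degree that avoid $x$. In the resulting extension $x$ lies in all $k$ sets. So it is a $k$-system, and it is extendable by (b). Now use (a).
\end{proof}

\subsection{Proof of the main Lemma}
By Proposition~\ref{reduce}(a), we have to show that every $k$-system is extendable. The hypotheses of Lemma~\ref{key} survive the deletion of finitely many edges, once we discard finitely many members of $\omega=(C_n)$. So we may assume that the system is $(H,(U_i)_{i<k})$, that $C_0\neq V$, and that $C_0$ satisfies (W1) and (W2). Fix $v\in V$. By symmetry it is enough to add $v$ to $U_0$. Convergence always refers to $\omega$.

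\paragraph{Choosing the rays.}
\begin{claim}\label{rays}
There are edge-disjoint converging rays $R_0,\dots,R_{k+1}$ such that $R_i$ starts in $U_i$ for $i<k$, and $G:=H-\bigcup_iA(R_i)$ satisfies
\begin{equation}\label{three}
\varrho_G(X)+|\{i<k+2:R_i\text{ meets }X\}|\geq3\qquad\text{for every nonempty small }X\subseteq C_0.
\end{equation}
\end{claim}
\begin{proof}
Let $\cW$ be a finite family of edge-disjoint converging trails, and let $H_\cW$ arise from $H$ by reversing their edges. We use augmentation as for flows. To switch along edge-disjoint paths or converging rays of $H_\cW$ means to take the symmetric difference of their edge set with that of $\cW$. The new edge set is locally finite, and for each $n$ almost all of its edges lie inside $C_n$. Its excess (out-degree minus in-degree) has grown by one at each first vertex and dropped by one at each last vertex of the paths or rays used. If the excess is nonnegative, start at each vertex as many trails as its excess, and prolong them in turn by unused edges. They never get stuck, so we obtain edge-disjoint converging trails.

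Suppose that $|\cW|<k+2$, and let $X\subseteq C_0$ be the set of vertices not reachable from $V\setminus C_0$ in $H_\cW$. No trail of $\cW$ leaves $X$, and every edge of $H$ entering $X$ lies on one of them. So $\varrho_H(X)\leq|\cW|$, and $X$ is small by (W2). Hence some branching of $H_\cW$ with root set $V\setminus C_0$ meets every $C_n$. Each $C_n$ has finite in-degree in $H_\cW$, so a single component does, and it contains a converging ray by Proposition~\ref{funnels}(a). Switching along this ray increases the number of trails. Thus we may take $|\cW|=k+2$.

Let $s(X)$ be the number of trails of $\cW$ that start outside $X$. Comparing how often a trail enters and leaves $X$, we get $\varrho_{H_\cW}(X)+s(X)\geq\varrho_H(X)$. Hence
\[
\varrho_{H_\cW}(X)+s(X)+|\{i<k:U_i\cap X\neq\varnothing\}|\geq k\qquad\text{for all }X\subseteq V.
\]
By Menger's theorem, $H_\cW$ has edge-disjoint paths from $U_0,\dots,U_{k-1}$ to the first vertices of $k$ different trails. Switching along them gives edge-disjoint converging trails from vertices $r_0,\dots,r_{k+1}$, with $r_i\in U_i$ for $i<k$.

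Now let $t=3$, and let $\cX$ consist of the nonempty small subsets of $C_0$. The system $(H,(\{r_i\})_{i<k+2})$ is feasible by (W1). For $n=0,1,\dots$, apply Proposition~\ref{absorb}(a) to initial segments of the current trails that end in $C_n$, and reroute the remaining parts by Proposition~\ref{absorb}(b). The edges given to $i$ in this process form an arborescence rooted at $r_i$ that meets every $C_n$. Let $R_i$ be a converging ray from $r_i$ in it. Any finite initial segments of the $R_i$ define a feasible system, since some stage of the process extends that system. A small set meets the rays in finitely many vertices, so \eqref{three} follows.
\end{proof}

A \emph{jump} from $a$ to $b$, for distinct $a,b<k+2$, is a possibly trivial path in $G$ that starts on $R_a$ and ends on $R_b$. Let $\Gamma$ be the digraph on $\{0,\dots,k+1\}$ with an arc $a\to b$ if every $C_n$ contains a jump from $a$ to $b$. Discarding finitely many $C_n$, we may assume that a single such jump in $C_0$ already implies $a\to b$.

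The digraph $\Gamma$ is strongly connected. Indeed, suppose that no arc enters a nonempty proper subset $I$ of its vertices. Let $X$ consist of the vertices that reach some $R_i$ with $i\in I$ in $G[C_0]$. Then $X$ avoids the other rays, and no edge of $H[C_0]$ enters $X$. So $X$ has finite in-degree. It contains a tail of one converging ray and avoids another, so it is neither small nor large, a contradiction.

Let $\overline\Gamma$ be the simple undirected graph underlying $\Gamma$. Adjacency will refer to $\overline\Gamma$.

\paragraph{Tokens.}
We grow finite trails from $r_0,\dots,r_{k-1}$, never using an edge twice. The tip of a growing trail is a \emph{token}. Between moves, the tokens are assigned to distinct rays, and each stands at a vertex of its ray beyond which no edge of that ray has been used. The other rays are \emph{free}. Initially token $i$ stands at $r_i$ on $R_i$. Token $0$ is red and the others are blue.

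A vertex set or a path is \emph{later} than a finite set $S$ if it lies in some $C_n$ that avoids $S$ and all initial segments of the $R_i$ ending in $S$. For an arc $a\to b$, take a jump later than everything used so far. A token on $a$ can walk along $R_a$ to this jump and follow it. This gives three moves.
\begin{itemize}[itemsep=1pt]
\item If $b$ is free, the token can \emph{slide} to $b$.
\item If $b$ is free, the token can \emph{split}: one copy goes to $b$ and the other stays on $a$.
\item If $b$ is occupied, the token there walks to the end of the jump, and the two \emph{merge}.
\end{itemize}
The tokens on a directed cycle of $\Gamma$ with a free vertex can all be rotated one step forward and, by repeating this, one step backward. Hence a token can also slide against an arc to a free vertex: rotate a directed cycle through the arc backward, and then move the other tokens on it forward again. Consequently all three moves are available in both directions along each edge of $\overline\Gamma$, with all other tokens ending on their original rays. (To split against an arc, slide against it and split back.)

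An \emph{exchange} of a red token $\alpha$ and a blue token $\beta$ is a finite continuation of the construction of the following form. The trail of $\alpha$ forks into two branches, which end at vertices $x$ and $x'$. The trail of $\beta$ also forks into two branches, which end at the same vertices $x$ and $x'$. Two new trails start at $x$ and $x'$, and their tokens are red. The other tokens just move on, and at the end we again have $k$ tokens on distinct rays. Branches may be trivial and $x=x'$ is allowed. So it is an exchange if $\alpha$ and $\beta$ arrive at one vertex and two new trails leave it.

\begin{claim}\label{exchange}
Whenever there are $k$ tokens and both colours occur, an exchange is possible.
\end{claim}

Suppose not. A \emph{position} is an assignment of the tokens to vertices of $\Gamma$ that can be reached from the present one by slides. Fix a way of reaching each of the finitely many positions, and choose $n_1$ such that $C_{n_1}$ is later than everything used in any of them. Then all edges inside $C_{n_1}$ are available from every position. We first determine the shape of $\Gamma$ near a pair of differently coloured tokens.

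\medskip\noindent
(i) \emph{In no position do a vertex and three of its neighbours carry exactly one red and one blue token.}

Otherwise move these tokens $\alpha,\beta$ to two leaves of this star. Split $\alpha$ and move the copy to the third leaf. Split $\beta$ onto the centre and merge this copy with $\alpha$ on the leaf of $\alpha$. Finally move the copy of $\alpha$ to the centre and merge it with $\beta$. This is an exchange.

\medskip
Call an edge $ab$ of $\overline\Gamma$ \emph{central} if in some position $a$ and $b$ carry tokens of different colours, and the two free vertices are a neighbour $p$ of $a$ and a neighbour $q$ of $b$.

\medskip\noindent
(ii) \emph{There is a central edge.}

A closest pair of differently coloured tokens can be slid to adjacent vertices. Let $Q$ consist of these two vertices. While there is a free vertex outside $Q$, take a shortest path from $Q$ to one, push the tokens on its interior outward, and add the freed neighbour of $Q$ to $Q$. We end with a connected set of four vertices. By (i) it is spanned by a path, and we slide the two tokens to its middle.

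\medskip\noindent
(iii) \emph{If $ab$ is central, then $p$ can be any neighbour of $a$ other than $b$, and $q$ any neighbour of $b$ other than $a$. Moreover, $a$ and $b$ have no common neighbour.}

Let $p'\notin\{p,b\}$ be adjacent to $a$. By (i), $p'\neq q$, so $p'$ is occupied. Slide the tokens on $a,b$ to $b,q$, move the token on $p'$ through $a$ to $p$, and slide the first two back. Now $p'$ and $q$ are free. The same works for $q$. If $p$ could be chosen adjacent to $b$, then $b$ and its neighbours $a,p,q$ would violate (i).

\medskip\noindent
(iv) \emph{If a central edge $ab$ is not a bridge, then $\overline\Gamma$ is a cycle and all its edges are central.}

Let $O$ be a shortest cycle through $ab$. It is induced, and by (iii) we can take $p,q$ on $O$. Rotating the tokens on $O$ shows that all its edges are central. If $\overline\Gamma\neq O$, we may therefore assume that $a$ has a neighbour $s$ outside $O$. By (iii), make $s$ and $q$ free. Rotate $O$ one step, so that the tokens on $a,b$ go to $p,a$. Now $b$ is free, and $a$ with its neighbours $p,b,s$ violates (i).

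\medskip
The next claim, still under the assumption that no exchange is possible, is where \eqref{three} is used.

\begin{claim}\label{local}
Let $p\to a\to b\to q$ be a path in $\Gamma$ with $ab$ central, and let $n\geq n_1$. Then $C_n$ contains a jump $P$ from $a$ to $b$, with first vertex $y$, and a set $Y\ni y$ such that
\begin{enumerate}
\item every vertex of $Y$ reaches $y$ in $G[Y]-A(P)$;
\item $\varrho_G(Y)$ is finite;
\item $Y$ meets $R_b$ infinitely often and each other $R_i$ finitely often.
\end{enumerate}
\end{claim}
\begin{proof}
We use two positions. In position I, differently coloured tokens are on $a,b$, and $p,q$ are free. In position II they are on $p,a$, and $b,q$ are free. By (iii), the following holds.
\begin{itemize}
\item[$(*)$] A walk from $R_a$ to $R_b$ in $G[C_0]$ meets no third ray, no jump from $p$ to $a$ in $C_0$, and no jump from $b$ to $q$ in $C_0$.
\end{itemize}
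We also need an observation about feasible systems with $t\leq3$.
\begin{itemize}
\item[$(**)$] Suppose that two sets of the system are the vertex sets of edge-disjoint paths or converging rays $Q,Q'$ whose edges have been deleted, and that a small tight set $X$ meets both. Let $x,x'$ be the last vertices of $Q,Q'$ in $X$. By Proposition~\ref{tight}(b), the remaining digraph has edge-disjoint paths in $X$ from $Q$ to $x'$ and from $Q'$ to $x$. So differently coloured tokens travelling along $Q$ and $Q'$ can be exchanged in $X$, the new trails continuing along $Q$ and $Q'$.
\end{itemize}

Consider the set of vertices of $C_n$ that cannot be reached from any $R_i$ in $G[C_n]$. No edge of $H[C_n]$ enters it, and it avoids the rays, so it is small. Choose $m\geq n$ such that $C_m$ avoids it. For each head of an edge entering $C_m$, fix a path to it in $G[C_n]$ that starts on a ray. Let $E$ be the finite set of vertices of these paths. Let $\cX$ consist of the nonempty small subsets of $C_m\setminus E$ that meet no $R_i$ with $i\notin\{a,b\}$.

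If some $X\in\cX$ had $\varrho_G(X)\leq1$, then by \eqref{three} it would meet $R_a$ and $R_b$ and be tight in the system $(G,(V(R_i)))$ with $t=3$. Then $(**)$ would give an exchange from position I. Hence $\varrho_G\geq2$ on $\cX$.

Choose five jumps in $C_m$, each later than $E$ and than its predecessors in the following list:
\[
K_0:p\to a,\qquad J_1:a\to b,\qquad K_1:p\to a,\qquad L:b\to q,\qquad J_2:a\to b .
\]
Let $J_i$ run from $y_i$ to $z_i$. The system $(G,(\{y_1\},\{y_2\}))$ is feasible for $\cX$ and $t=2$. Apply Proposition~\ref{absorb}(a) to $J_1,J_2$, and keep only the paths to $z_1,z_2$ in the resulting arborescences. We get edge-disjoint paths $P_i$ from $y_i$ to $z_i$ in $G[C_m\setminus E]$ such that, with $G_1=G-A(P_1)-A(P_2)$, the system $(G_1,(V(P_1),V(P_2)))$ is feasible.

Let $Y$ be the set of vertices that reach $y_1$ in $G_1[C_n]$. Then (a) and (b) hold with $P=P_1$. By $(*)$, $Y$ meets no third ray. We exclude three cases by constructing an exchange. In each of them, $(*)$ ensures that the jumps from $p$ to $a$ and from $b$ to $q$ are disjoint from $P_1$, $P_2$ and the paths used inside $Y$.

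\emph{Case 1: $Y\not\subseteq C_m\setminus E$.} A path from outside $C_m$ to $y_1$ meets $E$, so $Y$ meets $E$. The fixed paths covering $E$ lie in $G_1[C_n]$, so $Y$ contains the first vertex $w$ of one of them. It lies on $R_a$ or $R_b$. If it lies on $R_b$, use position I. The token on $b$ walks to $w$ and through $Y$ to $y_1$, and the token on $a$ walks to $y_1$ along $R_a$. If $w$ lies on $R_a$, use position II. The token on $a$ walks to $w$ and through $Y$ to $y_1$, and the token on $p$ reaches $y_1$ by $K_0$ and $R_a$. Either way the tokens meet at $y_1$. One new trail continues on $R_a$, and the other follows $P_1$ to $R_b$.

\emph{Case 2: $Y$ meets $R_a$ infinitely often.} Use position II. The token on $a$ walks to $y_1$, where two new trails start. One follows $P_1$, $R_b$ and $L$ to $R_q$. The other follows $R_a$ and $P_2$ to $R_b$. The token on $p$ takes a jump to $a$ later than $J_2$, walks along $R_a$ to a vertex of $Y$, and returns through $Y$ to $y_1$.

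\emph{Case 3: $Y\subseteq C_m\setminus E$, and $Y$ meets every ray finitely often.} An edge of $G_1$ entering $Y$ would come from outside $C_n$ and thus have its head in $E$. So $\varrho_{G_1}(Y)=0$, and $\varrho_H(Y)$ is finite. As $Y$ contains no tail of a ray, $Y\in\cX$. By feasibility, $Y$ is tight and meets both $P_1$ and $P_2$. In position II, the token on $a$ enters $P_1$, and the token on $p$ enters $P_2$ by way of $K_1$ and $R_a$. Exchange them by $(**)$. The new trail on $P_1$ goes on by $R_b$ and $L$ to $R_q$, and the one on $P_2$ ends on $R_b$.

Since none of these cases occurs, (c) holds.
\end{proof}

\begin{proof}[Proof of Claim~\ref{exchange}]
By (ii) and (iv), we are in one of two situations.

If a central edge $ab$ is a bridge, then $a\to b$ and $b\to a$, and both sides of the bridge are strongly connected and have at least two vertices. So there are paths $p\to a\to b\to q$ and $q'\to b\to a\to p'$. Put $c=a$.

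Otherwise $\overline\Gamma$ is a cycle of length $k+2\geq4$. Being strongly connected, $\Gamma$ has a directed Hamilton cycle. Let $p\to a\to b\to q$ be consecutive on it, and put $c=q$.

In both situations Claim~\ref{local} applies with either $a\to b$ or $b\to c$ as the middle arc. Take $P,y,Y$ for $a\to b$ and $n_1$. Choose $n\geq n_1$ such that $C_n$ contains no head of an edge of $G$ entering $Y$, and no vertex of $Y$ on a ray $R_i$ with $i\neq b$. A path of $G[C_n]$ that meets $Y$ must then start in $Y$. In particular, all jumps in $C_n$ from indices other than $b$ avoid $Y$.

Suppose that for some $m\geq n$ every jump from $b$ to $c$ in $C_m$ meets $Y$. Take $P',y',Y'$ from Claim~\ref{local} for $b\to c$ and $m$. Then $y'\in Y$, and hence $Y'\subseteq Y$. This is impossible, since $Y'$ meets $R_c$ infinitely often. So the arc $b\to c$, and every arc not leaving $b$, has arbitrarily late jumps that avoid $Y$. We use only such jumps for the remaining slides.

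In the bridge case, take a position with differently coloured tokens $\alpha$ on $a$ and $\beta$ on $q'$, and with $b,p'$ free; it exists by (iii). In the cycle case, take $\alpha$ on $a$ and $\beta$ on $p$, with $b,q$ free. Let $\alpha$ walk to $y$, and start two new trails there. One stays on $R_a$ and the other follows $P$ to $R_b$. In the bridge case, slide along $a\to p'$, $b\to a$ and $q'\to b$, in this order. In the cycle case, rotate the Hamilton cycle forward twice, which is possible because one ray is still free. Now $\beta$ is on $b$. It walks along $R_b$ to a vertex of $Y$ and returns to $y$ in $G[Y]-A(P)$. This is an exchange, a contradiction.
\end{proof}

\paragraph{Reaching the prescribed vertex.}
After $k-1$ exchanges all tokens are red. Let them run along their rays forever. For $1\leq j<k$, let $F_j$ be the finite set of edges used by the blue token $j$, including its two branches. The red trails are arranged like a tree with root $r_0$, with $k$ infinite branches and one fork for each $j$. Vertices of $H$ may repeat in this tree, but edges do not. Each of the two branches leaving fork $j$ passes through a marked vertex of $V(F_j)\cup\{r_j\}$, namely $x$ or $x'$, no later than its next fork. Let $N$ be the set of vertices on red trails.

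For every $u\in N$ there are edge-disjoint converging trails $W_0,\dots,W_{k-1}$ made of red edges, such that $W_0$ starts at $r_0$ and visits $u$, and $W_j$ starts in $V(F_j)\cup\{r_j\}$ for $j\geq1$. To see this, select one branch at each fork so that following the selections from the root leads through $u$. This gives $W_0$. Let $W_j$ start at the mark on the unselected branch of fork $j$ and follow the selections from there.

Let $t=k$, and let $\cX$ consist of all nonempty small sets. Apply Proposition~\ref{absorb} to $(H,(U_i))$ with $F_0=\varnothing$ and $F_1,\dots,F_{k-1}$, obtaining $(G',(U_i'))$. Rerouting $W_0,\dots,W_{k-1}$, for any $u$, gives edge-disjoint converging trails in $G'$ from the sets $U_i'$. So the cut condition holds for large sets as well as small ones, and we have a $k$-system. In particular, $G'$ has a path $Q$ from $U_0'$ to $v$.

If $Q$ meets $N$, let $u$ be its last vertex in $N$, take the trails $W_i$ for this $u$, and let $W$ follow $W_0$ up to $u$ and then $Q$. Otherwise let $W=Q$ and take the $W_i$ for any $u$. In both cases $W,W_1,\dots,W_{k-1}$ are edge-disjoint. By Proposition~\ref{absorb}(b), $G'$ contains edge-disjoint trails $W',W_1',\dots,W_{k-1}'$, where $W'$ goes from $U_0'$ to $v$, and $W_j'$ starts in $U_j'$ and converges.

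Apply Proposition~\ref{absorb} once more, now to $(G',(U_i'))$ with the edges of $W'$ for the index $0$ and no edges for the others. In the resulting extension $(G'',(U_i''))$ we have $v\in U_0''$, and the small sets satisfy the cut condition. Let $X$ be large. If $X$ misses $U_0''$, then $\mu(X)$ has not changed in this step. If $X$ meets $U_0''$, then rerouting the trails $W_j'$ into $G''$ provides a separate edge entering $X$ for each $j\geq1$ with $U_j''\cap X=\varnothing$. So this extension is a $k$-system, and Lemma~\ref{key} is proved.\qed

\subsection{Proof of the Theorem}
If $X$ has finite in-degree in $H$, then the funnels of $H[X]$ are the funnels of $H$ that lie in $X$, and being $k$-wide means the same in both digraphs. Thus the hypotheses of the next proposition pass from $H$ to $H[X]$.

\begin{prop}\label{few}
Let $k\geq2$. If $H$ has fewer than $2^{\aleph_0}$ funnels and all of them are $k$-wide, then $H$ is $k$-good.
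\end{prop}
\begin{proof}[Proof for $k\geq3$]
Suppose not, and call a block \emph{bad} if it is not $k$-good. For blocks, write $C\gg C'$ if $C'\subsetneq C$ and no edge entering $C$ has its head in $C'$. By Proposition~\ref{reduce}(c), there is a bad block, and for every bad block $C$ there is a bad block $C'$ with $C\gg C'$.

Every sequence $C_0\gg C_1\gg\cdots$ is a funnel. Indeed, if its intersection were nonempty, some edge of $H[C_0]$ would enter it. This edge would enter some $C_n$ and have its head in $C_{n+1}$.

So every bad block contains a funnel $(C_n)$ of bad blocks, and we may assume that $C_0$ satisfies (W1) and (W2). By Lemma~\ref{key} for $H[C_0]$, some small subset of $C_0$ is not $k$-good. It contains a bad block and is disjoint from some $C_n$. Thus every bad block contains two disjoint bad blocks.

We can now choose bad blocks $C_s$, for all finite $0$--$1$ sequences $s$, such that $C_s\gg C_{s0}$, $C_s\gg C_{s1}$ and $C_{s0}\cap C_{s1}=\varnothing$. The infinite $0$--$1$ sequences give $2^{\aleph_0}$ inequivalent funnels, a contradiction.
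\end{proof}

For $k=2$, Lemma~\ref{key} cannot be used in this way, since it requires the small sets to be $3$-good. The same proof works with the following lemma in its place, applied to $H[C_0]$ with $S$ the set of heads of the edges entering $C_0$.

\begin{lem}
Let $H$ have fewer than $2^{\aleph_0}$ funnels, and let $S$ be a finite vertex set such that every nonempty set disjoint from $S$ has in-degree at least $4$. If $H$ has a funnel $\omega$ whose small sets are all $2$-good, then $H$ is $2$-good.
\end{lem}
\begin{proof}
Let $U_0,U_1$ satisfy the cut condition in $G=H-F$, where $F$ is finite. Enlarge $S$ so that it contains the heads of the edges in $F$. For each $s\in S$, choose edge-disjoint paths in $G$ from $U_0$ and $U_1$ to $s$, and keep in $U_0,U_1$ only the first vertices of the respective paths. The cut condition still holds. A packing for the smaller root sets gives one for the original sets, by deleting edges. So we may assume that $U_0,U_1$ are finite, and we add them to $S$.

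A \emph{$4$-set} is a small set disjoint from $S$ with in-degree $4$. By submodularity, the union of two intersecting $4$-sets is a $4$-set. The union $X$ of a chain of $4$-sets is also one. Indeed, any finitely many edges entering $X$ enter one member of the chain, so $\varrho_G(X)=4$. If $X$ contained a member $C$ of $\omega$, some member $X'$ of the chain would meet $C$ and have the same four entering edges as $X$. No edge would lead from $X\setminus X'$ to $X'$, so $C\subseteq X'$, a contradiction. Hence every $4$-set lies in a maximal one, and the maximal ones are disjoint. Contract each of them to a vertex, obtaining $G^*$. In $G^*$ the sets $U_0,U_1$ satisfy the cut condition, and nonempty sets avoiding $S$ have in-degree at least $4$.

We claim that $G^*$ has fewer than $2^{\aleph_0}$ funnels. The head of an edge entering a $4$-set reaches the whole set inside it, since the unreached part would have in-degree at most $3$. Let $(C_n^*)$ be a funnel of $G^*$, and let $\widehat C_n$ be the preimage of $C_n^*$. Let $K_n$ consist of the vertices that reach all of $\widehat C_n$ in $G[\widehat C_n]$. Then $K_n$ contains the head in $G$ of every edge of $G^*[C_n^*]$. It is a strong component of $G[\widehat C_n]$ that no edge of $G[\widehat C_n]$ enters, so it is a block. Moreover $K_{n+1}$ meets $K_n$ and is therefore contained in it. Thus $(K_n)$ is a funnel of $H$, and inequivalent funnels of $G^*$ give inequivalent funnels of $H$.

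If $(C_n^*)$ is not $3$-wide, then every $C_n^*$ contains an infinite set of in-degree $4$ that avoids $S$. The preimage of such a set is not a $4$-set, so it is large with respect to $\omega$. Two such funnels cannot have disjoint members. Hence at most one funnel of $G^*$ fails to be $3$-wide. If none does, $G^*$ is $3$-good by the case $k=3$ of Proposition~\ref{few}. If one does, it is $2$-wide, its small sets are $3$-good by the same case, and Lemma~\ref{key} applies. Either way, $U_0,U_1$ have a packing in $G^*$.

Each of the two branchings enters a maximal $4$-set $Z$ by exactly one edge. Only two other edges enter $Z$, and all nonempty subsets of $Z$ have in-degree at least $4$. So the heads of the two edges satisfy the cut condition in $G[Z]$. As $Z$ is $2$-good, they are the roots of two edge-disjoint spanning arborescences of $G[Z]$. Inserting these for every $Z$ gives a packing in $G$.
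\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Condition \eqref{cut} is necessary, since the extension of $\cB_i$ must enter every nonempty set disjoint from $V_i$ by an edge of $H$. Assume that it holds. By Proposition~\ref{few}, every block of $H$ disjoint from some $V_i$ is $k$-good. By Proposition~\ref{reduce}(b) and (a), the sets $V_i$ have a packing in $H$. Add its $i$-th branching to $\cB_i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{ends}]
We may assume that $k\geq2$. By Proposition~\ref{funnels}(c), $D$ has fewer than $2^{\aleph_0}$ funnels. In case (a), any member of a funnel that avoids $r$ satisfies (W1) and (W2). In case (b), there are $k+2$ edge-disjoint rays converging to the funnel, and we take a member that avoids $r$ and their first vertices. Apply Theorem~\ref{main} with $\cB_i=(\{r\},\varnothing)$.
\end{proof}

\section{Counterexamples to weaker hypotheses}\label{sharp}
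The highly connected digraphs of Aharoni and Thomassen \cite{AT} are countable, so they have at most $2^{\aleph_0}$ ends. Hence continuum many ends cannot be allowed, even if $k+2$ is replaced by a larger finite number. Next we show that $k+2$ cannot be lowered in (W2) or in either part of Corollary~\ref{ends}.

\begin{prop}
For every $k\geq2$ there is a locally finite digraph with one end that is $(k+1)$-edge-connected from a vertex $r$ but has no $k$ edge-disjoint spanning arborescences rooted at $r$.
\end{prop}
\begin{proof}
The vertices are $r$ and $x_n^i,y_n^i,z_n^i$ for $n\in\mathbb N$ and $1\leq i\leq k$. Order them with $r$ first, then lexicographically by $(n,i)$, and with $x_n^i<y_n^i<z_n^i$. Take the $k+1$ increasing rays
\[
L_0=r\,y_0^1\,y_0^2\cdots y_0^k\,y_1^1\,y_1^2\cdots,\qquad
L_i=r\,x_0^i\,z_0^i\,x_1^i\,z_1^i\cdots\quad(1\leq i\leq k),
\]
and add $k+1$ parallel copies of each of the decreasing edges $z_{n+1}^iz_n^i$, $z_n^iy_n^i$ and $y_n^ix_n^i$. For every $m$, the vertices with $n\geq m$ form a cofinite strongly connected set, so there is one end.

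Suppose that a nonempty set $X$ avoiding $r$ has in-degree at most $k$. No decreasing edge enters $X$, so for some $i$ it contains almost all $z_n^i$. Since its in-degree is finite, it then contains almost all $x_n^i$, almost all $y_n^i$, almost all of $L_0$, and finally almost all vertices. But then each of the $k+1$ rays enters $X$, a contradiction.

Suppose that there are $k$ edge-disjoint spanning arborescences rooted at $r$. In each of them, keep only one edge at $r$ and everything below it, in such a way that infinitely many $z_n^1$ remain. We assign to the resulting trees distinct \emph{homes} in $\{1,\dots,k\}$. A tree whose first edge is on $L_i$ with $i\geq1$ has home $i$. If some tree starts on $L_0$, it gets the remaining index. An edge of a tree is \emph{foreign} if it lies on $L_j$, where $j\geq1$ is not the home of the tree. The set $\{z_n^j:n\in\mathbb N\}$ can be entered only along $L_j$, so the tree with home $2$ has a foreign edge.

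Among all paths from $r$ in the trees whose only foreign edge is the last one, choose one for which the tail of this edge $f$ is smallest. Let $f$ lie on $L_i$. Before $f$, the path uses no edge of $L_i$ and hence visits no $z_n^i$. So $f=x_n^iz_n^i$ for some $n$, and $f$ is preceded by $y_n^ix_n^i$ and, before that, by the edge $e$ of $L_0$ with head $y_n^i$.

The set $X$ of vertices greater than $x_n^i$ is entered by one edge of each $L_j$ and by no other edge. For $L_0$ and $L_i$ these edges are $e$ and $f$. The tree with home $i$ is infinite and uses neither of them, so one of its paths from $r$ first enters $X$ by a foreign edge. The first foreign edge of this path has its tail outside $X$ and not on $L_i$, hence smaller than $x_n^i$. This contradicts the choice of $f$.
\end{proof}

Finally, Corollary~\ref{ends}(b) is false for $k=2$, however many rays the ends contain.

\begin{prop}
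There is a locally finite digraph, $2$-edge-connected from a vertex $r$, whose only end contains infinitely many disjoint rays, and which has no two edge-disjoint spanning arborescences rooted at $r$.
\end{prop}
\begin{proof}
Take the square grid on $\mathbb Z\times\mathbb N$, and call $(i,j)$ even or odd according to the parity of $i+j$. Direct horizontal edges from even to odd vertices, and vertical edges from odd to even ones. For each $s\in\mathbb Z$, add an edge from $(2s+1,0)$ to $(2s,0)$, drawn below the axis. In this plane digraph, two ingoing and two outgoing edges alternate around every vertex.

All unit squares are directed cycles, so there is one end. It contains the disjoint staircases going right and up from the vertices $(2s,0)$. The squares with odd lower left corner and the cycles of length two partition the edges. So every vertex set is entered and left by equally many edges. Since the undirected grid is $3$-edge-connected, the digraph is $2$-edge-connected from $r=(0,0)$.

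Suppose that $T,T'$ are edge-disjoint spanning arborescences rooted at $r$, where $T$ starts with the edge to $(-1,0)$ and $T'$ with the edge to $(1,0)$. The path from $r$ to $(1,0)$ in $T$ and the edge from $(1,0)$ to $r$ form a directed cycle $O$ that has no edge in $T'$. By the alternation, at each vertex of $O$ the two edges not on $O$ lie on the same side of $O$. At $r$ this is the bounded side, because the two edges of $O$ at $r$ border the unbounded region below the drawing. Hence $T'$ stays on or inside $O$ and is finite, a contradiction.
\end{proof}

Adding $k-2$ root sets equal to the whole vertex set, we see that the number $3$ in (W1) cannot be replaced by $2$ for any $k\geq3$. For $k=2$, we do not know whether $3$ would do in (W1) in place of $4$. It does if the bound in (W2) is raised to $5$, by the case $k=3$ of Theorem~\ref{main}.

\end{document}
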